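\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}[1]{\mathbin{\mathsf{U}_{#1}}}
\newcommand{\Tok}{\mathrm{Tok}}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Reset}{\mathrm{Reset}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\spc}{\mathrm{space}}

\title{Bounded-memory monitoring of metric temporal logic}
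\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which specifications in metric temporal logic (MTL) can be monitored in dense time with
bounded memory, when nothing is assumed about the rate of events. A monitor is a deterministic timed
automaton, with any number of clocks, that recognises the bad prefixes of the specification.

Our main result is that existence of a monitor is decidable for invariants $\Box\varphi$, where all
time intervals in $\varphi$ are bounded and may be punctual. It comes with a gap: on timestamps of
precision $1/N$, an invariant either has a monitor, which uses $O(\log N)$ bits, or forces every
deterministic algorithm to use $\Omega(N)$ bits.

The problem becomes undecidable for a disjunction of two invariants, hence for Safety MTL, and its
finite-word version is undecidable for a single invariant. In these two cases it is also undecidable
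whether a formula is equivalent to a nondeterministic timed automaton, or to a formula without
punctual constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

Metric temporal logic (MTL)~\cite{Koy90} is a standard language for real-time requirements. It
extends linear temporal logic by attaching a time interval to each temporal operator. Over infinite
timed words its satisfiability problem is undecidable~\cite{OW06a}. Decidability is regained by
forbidding punctual intervals, which gives MITL~\cite{AFH96}, by restricting to the fragment Safety
MTL~\cite{OW06b}, or by working with finite words~\cite{OW07}.

A major use of MTL is runtime verification. A monitor reads the events of a running system and
raises an alarm once the requirement can no longer be met. The typical requirement is an
\emph{invariant} $\Box\varphi$, where $\varphi$ looks only a bounded time ahead. An example is
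``every request is answered within five seconds''.

\paragraph{Monitoring with bounded memory.}
A monitor may run indefinitely, so one wants it to store only a fixed number of timestamps. In dense
time this is not always possible, since arbitrarily many events may occur in one time unit. Already
some formulas of MITL have no deterministic timed automaton~\cite{MNP05}. The literature has mostly
dealt with this by restricting the input: timestamps are integers~\cite{TR05}, or the number of
events per time unit is bounded (\emph{bounded variability})~\cite{MNP07,NP10,HOW19}. Memory
independent of the event rate was put forward as a goal in~\cite{BBT17}.

We ask instead for which formulas no such restriction is needed: \emph{given a formula, does it have
a bounded-memory monitor?} Recent work on timed monitorability~\cite{GKLZ25,AFBFO26} determines when
a verdict can be reached at all, and~\cite{AFBFO26} explicitly sets the bounded-memory question
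aside. Furia and Spoletini~\cite{FS13} show that it is undecidable whether all dense-time models of
an MTL formula have bounded variability, which is a different property. To our knowledge, the
decidability of our question has been open for invariants, for Safety MTL, and for MTL over finite
words.

The closest results concern specifications given by automata. Determinisability of timed automata
is undecidable~\cite{Tri06,Fin06}. Clemente, Lasota and Pi\'orkowski~\cite{CLP20} proved that this
remains so for one-clock automata, and that the one-clock case becomes decidable when the number of
clocks of the deterministic automaton is fixed in advance. We do not fix this number.

\paragraph{Contribution.}
We settle the question in all three cases. For invariants, we decide whether a monitor exists and
construct one if it does. We also show that nothing is lost by taking monitors to be timed automata.
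If timestamps are multiples of $1/N$, a monitor uses $O(\log N)$ bits. An invariant without a monitor
requires $\Omega(N)$ bits from any deterministic algorithm. Up to a constant factor, this is the cost
of recording every recent event.

Decidability is lost as soon as one takes the disjunction of two invariants, even if one of them
only forbids a letter. It is also lost if a single invariant is read over finite words. Satisfiability
is decidable in both settings. The same reduction shows that one cannot decide whether a formula is
equivalent to a nondeterministic timed automaton, or to a formula of MITL.

The positive result is the technical core. Its first ingredient is that a monitor for an invariant
has to anticipate only a computable amount of time. This uses a well-quasi-order, in the spirit of
the decision procedure for Safety MTL~\cite{OW06b}. The second ingredient is a measure of memory by
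least supports, a notion from nominal sets~\cite{BKL14} that was applied to timed automata
in~\cite{BL12,CLP20}. We show that the timestamps a monitor must remember can be singled out by a
finite automaton, working on the encoding of bounded time from~\cite{ORW09}.

The negative results are by reduction from boundedness of counter machines with resets. We encode
runs in reverse, as in~\cite{CLP20}. The correspondence between bounded counters and finitely many
clocks, with one fractional part for each unit of a counter, is used in~\cite{CLP20} for
determinisation and in~\cite{LLPP26} for controller synthesis.

\paragraph{Outline.}
Section~\ref{sec:problems} defines the problems and states the results.
Section~\ref{sec:machines} recalls reset counter machines, and Section~\ref{sec:undec} gives the
undecidability proofs. The rest of the paper is independent of these two sections and treats a
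single invariant. Section~\ref{sec:diagrams} sets up the encoding of bounded time,
Section~\ref{sec:anticipation} bounds anticipation, and Section~\ref{sec:dichotomy} proves the main
theorem. Section~\ref{sec:conc} lists some remaining questions.

\section{Monitoring problems}\label{sec:problems}

A \emph{timed word} over a finite alphabet $\Sigma$ is a finite or infinite sequence of
\emph{events} $(a_1,t_1)(a_2,t_2)\cdots$ from $\Sigma\times\R$. The timestamps $t_i$ are strictly
increasing, and tend to infinity if the word is infinite. We usually just say \emph{word}. A word
\emph{lies in} $J\subseteq\R$ if all its timestamps do. We write $w+d$ for $w$ translated by $d$.
The concatenation $uv$ is used only when all events of $v$ are later than those of $u$.

\paragraph{Metric temporal logic.}
Formulas are given by
\[
\varphi ::= a \mid \neg\varphi \mid \varphi\wedge\varphi \mid \varphi\U{I}\varphi ,
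\]
where $a\in\Sigma$ and $I$ is an interval with endpoints in $\N\cup\{\infty\}$. We use the pointwise
semantics. The formula $a$ holds at position $i$ if $a_i=a$. The formula $\alpha\U{I}\beta$ holds at
$i$ if there is a position $j>i$ such that $t_j-t_i\in I$, the formula $\beta$ holds at $j$, and
$\alpha$ holds at all positions strictly between $i$ and $j$. A set of letters stands for its
disjunction. We abbreviate
\[
\Diamond_I\varphi=\top\U{I}\varphi,\qquad
\bigcirc\varphi=\bot\U{(0,\infty)}\varphi,\qquad
\Box\varphi=\varphi\wedge\neg\Diamond_{(0,\infty)}\neg\varphi .
\]
A \emph{model} of a formula is a nonempty word that satisfies it at the first position. MITL is the
fragment in which no interval is a singleton.

A formula is \emph{bounded} if all its intervals are bounded. Its \emph{horizon} is defined by
$h(a)=0$, by taking the maximum for Boolean connectives, and by
$h(\alpha\U{I}\beta)=\sup I+\max(h(\alpha),h(\beta))$. An induction gives \emph{locality}: the truth
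of a bounded formula $\varphi$ at a position with timestamp $t$ depends only on the events in
$[t,t+h(\varphi)]$. An \emph{invariant} is a formula $\Box\varphi$ with $\varphi$ bounded. Invariants
and their disjunctions belong to Safety MTL.

\paragraph{Monitors.}
We use nondeterministic and deterministic timed automata (NTA and DTA)~\cite{AD94}, without silent
transitions. Guards compare clocks with integers. Acceptance is by final locations on finite words,
and by a B\"uchi condition on infinite words. Automata read words that lie in $[0,\infty)$. Formulas
are insensitive to translation, so in proofs we also use negative timestamps. We need one known
fact: the finite models of an MITL formula are recognised by an NTA, and so are its infinite
models~\cite{AFH96,Wil94,BEG13,BGHM17}.

Following~\cite{KV01}, a finite word is \emph{bad} for a formula $\Phi$ if it is not a prefix of any
infinite model of $\Phi$. Otherwise we call it \emph{good}.

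\begin{definition}
A \emph{monitor} for $\Phi$ is a DTA that accepts a nonempty finite word if and only if this word is
bad for $\Phi$.
\end{definition}

\begin{example}
The invariant $\Box(a\to\Diamond_{(0,1]}b)$ has a monitor, which times the oldest unanswered $a$.
The invariant $\Box(a\to\Diamond_{[1,1]}b)$ has none, since the time of every unanswered $a$ matters.
The stronger invariant
\[
\Box\bigl((a\to\Diamond_{[1,1]}b)\wedge(b\to\neg\Diamond_{(0,1)}b)\bigr)
\]
has a monitor again. Two letters $a$ at distance less than $1$ force two letters $b$ at the same
distance, so they already make the word bad. Here the monitor saves memory by anticipating a
violation at a position that it has not yet read.
\end{example}

We also use a measure of memory that does not refer to clocks. For $N\geq1$, an \emph{$N$-word} is a
finite word whose timestamps are nonnegative multiples of $1/N$. Consider deterministic transition
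systems that read $N$-words as sequences of pairs (letter, delay), and accept a nonempty $N$-word if
and only if it is bad for $\Phi$. Let $\spc_\Phi(N)$ be the binary logarithm of the least number of
states of such a system.

A monitor with $k$ clocks and largest constant $c$ yields a system with $O((cN+2)^k)$ states, because
clock values above $c$ need not be distinguished. Hence
\begin{equation}\label{eq:log}
\text{if $\Phi$ has a monitor, then } \spc_\Phi(N)=O(\log N).
\end{equation}

\paragraph{Summary of results.}
The two theorems below are summarised in Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
Every invariant $\Phi$ satisfies exactly one of the following conditions:
\begin{enumerate}
\item $\Phi$ has a monitor, and $\spc_\Phi(N)=O(\log N)$;
\item $\Phi$ has no monitor, and $\spc_\Phi(N)=\Theta(N)$.
\end{enumerate}
There is an algorithm that determines which condition holds, and constructs a monitor in the first
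case.
\end{theorem}

\begin{theorem}\label{thm:undec}
The following problems are undecidable, already for bounded formulas $\varphi$ of horizon~$1$.
\begin{enumerate}
\item Given $\Phi=\Box\neg\#\vee\Box\varphi$, where $\#$ is a letter: does $\Phi$ have a monitor? Is
$\spc_\Phi(N)=O(\log N)$? Are the infinite models of $\Phi$ those of some NTA? Of some MITL formula?
\item Given $\Theta=\Box\varphi$: are the finite models of $\Theta$ those of some DTA? Of some NTA?
Of some MITL formula?
\end{enumerate}
Moreover, no computable function of $\Phi$ bounds the number of clocks needed by a monitor, when one
exists.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & one invariant & two invariants, Safety MTL\\
\hline
DTA for the bad prefixes & decidable (Theorem~\ref{thm:main}) & undecidable (Theorem~\ref{thm:undec})\\
\hline
DTA for the finite models & undecidable (Theorem~\ref{thm:undec}) & undecidable (Theorem~\ref{thm:undec})\\
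\hline
\end{tabular}
\caption{Existence of a deterministic timed automaton, with no bound on the number of clocks.}
\label{tab:results}
\end{table}

\section{Reset counter machines}\label{sec:machines}

A \emph{reset counter machine} $\M=(C,S,s_0,\Delta)$ has finite sets $C$ of counters and $S$ of
states, an initial state $s_0$, and a finite set $\Delta$ of instructions. An instruction has a
source state, a target state and an operation. The operation increments a counter, decrements a
counter, or resets a counter to zero. A decrement is possible only if the counter is positive. We
write $\Inc_c$, $\Dec_c$ and $\Reset_c$ for the sets of instructions of each kind acting on $c$.

A configuration is a pair $(s,\rho)\in S\times\N^C$, and its \emph{size} is $|\rho|=\sum_c\rho(c)$.
Runs start in $(s_0,0)$. The machine is \emph{bounded} if only finitely many configurations are
reachable.

It is undecidable whether a given reset counter machine is bounded~\cite{DFS98}; see
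also~\cite{May03}. The result of~\cite{DFS98} is stated for Petri nets with reset arcs. A machine
simulates a transition of such a net by a sequence of decrements, resets and increments, and this
preserves boundedness.

By recording the parity of the number of steps in the state, we may assume that instructions have
\emph{colours} in $\{0,1\}$, such that $\delta'$ and $\delta$ have different colours whenever the
target of $\delta'$ is the source of $\delta$.

\section{Two invariants, or finite words}\label{sec:undec}

In this section we prove Theorem~\ref{thm:undec}. Fix a reset counter machine
$\M=(C,S,s_0,\Delta)$.

\paragraph{The idea of the reduction.}
A configuration is written as a block of events, one for each unit of a counter. A formula can demand
that each event be repeated one time unit later. It cannot prevent extra events from appearing. We
therefore write runs backwards, so that extra events become losses, and we end the word with $\#$ on
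arriving at the initial configuration. If $\M$ is bounded, an overlong block can never be continued
correctly up to $\#$. A monitor that sees such a block may forget all timestamps and just wait
for $\#$. If $\M$ is unbounded, there are arbitrarily long blocks in which every timestamp, except
possibly one, matters.

\paragraph{Encoding of runs.}
The alphabet consists of the \emph{markers} $\Delta\cup\{\#\}$ and the \emph{tokens}
$\Tok=\{c,c^+,c^-\mid c\in C\}$. The \emph{signed} tokens $c^+$ and $c^-$ stand for a unit just
created by an increment and for a unit just removed by a decrement. For $\delta\in\Delta$, let
$\Pred(\delta)$ contain the instructions whose target is the source of $\delta$, and also $\#$ if
this source is $s_0$. Let $\psi$ be the conjunction of the following clauses, over all
$\delta\in\Delta$ and $c\in C$:
\begin{gather*}
\Tok\to(\Tok\U{(0,1)}\Delta), \tag{A}\\
\delta\to(\Tok\U{[1,1]}\Pred(\delta)), \tag{B}\\
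c^+\to(C\U{(0,1)}\Inc_c),\qquad c^-\to(C\U{(0,1)}\Dec_c),\qquad
c\to\neg(\Tok\U{(0,1)}\Reset_c), \tag{C}\\
\bigl(\Delta\wedge(\Tok\U{[1,1]}\Dec_c)\bigr)\to(\Tok\U{(0,1)}c^-), \tag{D}\\
(c\vee c^-)\to\Diamond_{[1,1]}(c\vee c^+). \tag{E}
\end{gather*}
An \emph{encoding} is a finite word that satisfies $\psi$ at every position and whose only $\#$ is
its last letter. By (A) and (B), the letters of an encoding form a sequence
\begin{equation}\label{eq:shape}
x_n\,\delta_n\;x_{n-1}\,\delta_{n-1}\cdots x_1\,\delta_1\;x_0\,\#\qquad(n\geq0),
\end{equation}
where the \emph{blocks} $x_i$ consist of tokens and $x_0$ is empty. Consecutive markers are one time
unit apart, and each token is less than one time unit before the next marker.

\begin{lemma}\label{lem:blocks}
If all reachable configurations of $\M$ have size at most $B$, then every block of an encoding has
length at most $B+1$.
\end{lemma}

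\begin{proof}
Consider an encoding~\eqref{eq:shape}. Let $\nu_i(c)$ be the number of letters $c$ and $c^+$ in
$x_i$, and let $\mu_i(c)$ be the number of letters $c$ and $c^-$ in $x_i$. Translation by $1$ is
injective, and it maps the time of a token of $x_i$ strictly between the next two markers. So (E)
gives $\mu_i\leq\nu_{i-1}$ for $1\leq i\leq n$. By (C), a block contains at most one signed token.
It can contain $c^+$ only if $\delta_i\in\Inc_c$, and $c^-$ only if $\delta_i\in\Dec_c$.

We claim that for each $0\leq i<n$ the sequence $\delta_1\cdots\delta_i$ is a run of $\M$, ending with
a valuation $\rho_i\geq\nu_i$. This is clear for $i=0$. Let $0<i<n$. By (B), the source of $\delta_i$
is the state reached so far, and by induction $\mu_i\leq\rho_{i-1}$. Write $e_c$ for the unit vector
of $c$.
\begin{itemize}
\item If $\delta_i\in\Inc_c$, then $\nu_i\leq\mu_i+e_c\leq\rho_{i-1}+e_c=\rho_i$.
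\item If $\delta_i\in\Dec_c$, then $x_i$ contains $c^-$, by (D) at the marker $\delta_{i+1}$. Hence
$\nu_i+e_c=\mu_i\leq\rho_{i-1}$. The decrement is possible, and $\nu_i\leq\rho_i$.
\item If $\delta_i\in\Reset_c$, then $\nu_i=\mu_i\leq\rho_{i-1}$, and $\nu_i(c)=0$ by (C). Hence
$\nu_i\leq\rho_i$.
\end{itemize}
This proves the claim. For $1\leq i\leq n$ we obtain
$|x_i|\leq|\mu_i|+1\leq|\nu_{i-1}|+1\leq B+1$.
\end{proof}

\begin{lemma}\label{lem:fooling}
Suppose that $\M$ reaches a configuration of size $m\geq1$. There is $\ell\in\N$ such that for every
$N\geq1$ there is a family of at least $N^{m-1}$ pairs of words $(u_r,v_r)$ with these properties:
\begin{enumerate}
\item each $u_r$ lies in $(0,1]$ and ends at time $1$, and each $u_rv_r$ is an $(\ell+1)N$-word;
\item $u_rv_{r'}$ is an encoding if and only if $r=r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_1\cdots\delta_n$ be a run that ends in a configuration of size $m$. Number its increments
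$1,\dots,\ell$, and say that the $j$th increment creates the \emph{unit} $j$ of its counter. A
decrement destroys one living unit of its counter, chosen once and for all. A reset destroys all
living units of its counter. For $r\in\{0,\dots,N-1\}^\ell$ put
\[
f_r(j)=\frac{jN+r_j}{(\ell+1)N}\in(0,1).
\]
Define a word $w_r$ of shape~\eqref{eq:shape} as follows. The marker $\delta_i$ is at time $n-i+1$,
and $\#$ is at time $n+1$. For each unit $j$ of a counter $c$, the block $x_i$ has at time
$n-i+f_r(j)$ the letter
\begin{itemize}
\item $c^+$, if $\delta_i$ creates $j$;
\item $c$, if $j$ is alive both before and after $\delta_i$;
\item $c^-$, if $\delta_i$ is a decrement that destroys $j$.
\end{itemize}
There are no other events. Clauses (A)--(D) hold by construction. Clause (E) holds because a unit
written as $c$ or $c^-$ in $x_i$ is alive after $\delta_{i-1}$, and so is written as $c$ or $c^+$ in
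$x_{i-1}$. Thus $w_r$ is an encoding.

Let $P$ be the set of units written as $c$ or $c^-$ in $x_n$. Then $|P|\geq m-1$. Keep only the
vectors $r$ that are zero outside $P$, and split $w_r=u_rv_r$ just after $\delta_n$. If
$r_j\neq r'_j$, then $u_rv_{r'}$ has no event at time $1+f_r(j)$, so (E) fails at time $f_r(j)$.
\end{proof}

\paragraph{The formulas.}
We define
\begin{align*}
\Phi_\M&=\Box\neg\#\ \vee\ \Box\bigl(\psi\wedge(\#\to(\bot\U{[1,1]}\#))\bigr),\\
\Theta_\M&=\Box\bigl(\psi\wedge(\#\to\neg\Diamond_{(0,1]}\top)\bigr).
\end{align*}
For a word $e$ ending in $\#$, let $e\#^\omega$ be $e$ followed by infinitely many letters $\#$ at
unit distances.

\begin{lemma}\label{lem:models}
The infinite models of $\Phi_\M$ are the infinite words without $\#$ and the words $e\#^\omega$, where
$e$ is an encoding. The finite models of $\Theta_\M$ are the concatenations of one or more encodings,
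separated by gaps longer than $1$.
\end{lemma}

\begin{proof}
Let $x$ be a finite word whose only $\#$ is its last letter. It suffices to show that whether $\psi$
holds at all positions of $x$ does not depend on what follows $x$. All clauses are vacuous at $\#$.
At other positions, clauses (A)--(D) never look beyond the next marker. If these clauses hold, then a
token at time $t$ is followed by an instruction at some time $\tau>t$, and then by a marker of $x$ at
time $\tau+1>t+1$. So (E) does not look beyond $x$ either.
\end{proof}

\paragraph{Correctness of the reduction.}
The next two lemmas treat the bounded and the unbounded case.

\begin{lemma}\label{lem:bounded}
Let $\M$ be bounded. Then $\Phi_\M$ has a monitor. Moreover, the infinite models of $\Phi_\M$ and the
finite models of $\Theta_\M$ are each recognised by a DTA and defined by an MITL formula.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, blocks of encodings have length at most some $K\geq1$.

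We first describe a DTA $\A$ that accepts the encodings. It checks (A)--(D) with its finite control
and one clock, which is reset at the first event and at every marker. It rejects if a block has more
than $K$ tokens. It uses $2K$ further clocks to time the tokens of the current and the previous
block, and keeps their letters in its location. On reading $c$ or $c^+$, it ticks off a token $c$ or
$c^-$ of the previous block whose clock equals $1$, if there is one. At each marker it checks that
all such tokens of the previous block have been ticked off. This verifies (E).

By Lemma~\ref{lem:models}, a finite word is bad for $\Phi_\M$ exactly when it contains $\#$ and is
not a prefix of any $e\#^\omega$ with $e$ an encoding. A monitor therefore runs $\A$ up to the first
$\#$ and raises a permanent alarm there unless $\A$ accepts. After that it checks that only $\#$
occurs, at unit distances. The infinite models of $\Phi_\M$ are the infinite words on which the alarm
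is never raised. For $\Theta_\M$, we restart $\A$ after every $\#$ and check the gap.

We now remove the punctual intervals. Let $X$ be a set of markers and $Y$ a possibly empty set of
tokens. The only possible witness for $Y\U{I}X$ is the next marker, so
\[
Y\U{[1,1]}X\quad\text{is equivalent to}\quad (Y\U{(0,1]}X)\wedge(Y\U{[1,2]}X).
\]
This deals with every punctual interval except the one in (E). Let $\Delta_b$ be the set of
instructions of colour $b$, and put
\[
\theta_{b,1}=\bigcirc\Delta_b,\qquad
\theta_{b,j+1}=\bigcirc(\Tok\wedge\theta_{b,j}),\qquad
\chi_{c,b,j}=(c\vee c^+)\wedge\theta_{b,j}.
\]
Thus $\theta_{b,j}$ says that the next marker is $j$ positions ahead and has colour $b$. Replace (E) by
\[
(c\vee c^-)\to\bigvee_{b\in\{0,1\},\ 1\leq j\leq K}
\bigl((\neg\chi_{c,b,j}\U{(0,1]}\chi_{c,b,j})\wedge(\neg\chi_{c,b,j}\U{[1,2]}\chi_{c,b,j})\bigr).
\tag{E$'$}
\]
Each disjunct says that the first later position satisfying $\chi_{c,b,j}$ is at distance exactly
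$1$. Hence (E$'$) implies (E).

Conversely, take a token $c$ or $c^-$ in an encoding. The event one time unit later lies in the next
block, and satisfies $\chi_{c,b,j}$ for some $b$ and some $j\leq K$. No position in between satisfies
this formula: tokens of the current block see the other colour, and earlier tokens of the next block
are further from their marker. So (E$'$) holds throughout every encoding, whatever follows it. By
Lemma~\ref{lem:models}, the replacement changes neither the infinite models of $\Phi_\M$ nor the
finite models of $\Theta_\M$.
\end{proof}

\begin{lemma}\label{lem:unbounded}
Suppose that $\M$ reaches a configuration of size $m\geq1$. Each of the following needs at least
$m-1$ clocks: a monitor for $\Phi_\M$, an NTA for the infinite models of $\Phi_\M$, and an NTA for the
finite models of $\Theta_\M$. Moreover, for some $\ell$ and all $N\geq1$,
\[
\spc_{\Phi_\M}((\ell+1)N)\geq(m-1)\log_2N .
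\]
\end{lemma}

\begin{proof}
Take the pairs $(u_r,v_r)$ from Lemma~\ref{lem:fooling}. By Lemma~\ref{lem:models}, the word
$u_rv_{r'}$ is good for $\Phi_\M$ exactly when $r=r'$. So a deterministic device for the bad prefixes
is in pairwise different states after the words $u_r$. This gives the bound on space.

For an NTA, choose an accepting run on each $u_rv_r\#^\omega$, or on each $u_rv_r$ in the case of
$\Theta_\M$. The configurations reached after $u_r$ are again pairwise different. Otherwise two runs
could be spliced into an accepting run on a word that is not a model.

After $u_r$, every clock value is a multiple of $1/((\ell+1)N)$ in $[0,1]$. An automaton with $k$
clocks and $L$ locations thus satisfies $L\cdot((\ell+1)N+1)^k\geq N^{m-1}$ for all $N$. Hence
$k\geq m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
If $\M$ is bounded, all the questions have a positive answer for $\Phi_\M$ and $\Theta_\M$, by
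Lemma~\ref{lem:bounded} and~\eqref{eq:log}. If $\M$ is unbounded, all of them have a negative answer,
by Lemma~\ref{lem:unbounded} and the translation of MITL to NTA.

Suppose that a computable function $F$ bounded the number of clocks. By Lemmas~\ref{lem:bounded}
and~\ref{lem:unbounded}, $\M$ would be bounded if and only if it reached no configuration of size
greater than $F(\Phi_\M)+1$. This can be tested by exploring finitely many configurations, which
contradicts undecidability of boundedness.
\end{proof}

\section{Regular sets of diagrams}\label{sec:diagrams}

We now introduce the tool for the proof of Theorem~\ref{thm:main}. It is a variant of the stacking
construction of~\cite{ORW09}, which turns a bounded stretch of time into a finite untimed word.

An \emph{automorphism} is an increasing bijection $g\colon\R\to\R$ such that $g(t+1)=g(t)+1$ for all
$t$. It acts on words through their timestamps. It preserves every \emph{difference constraint}
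$t-s\leq n$ with $n\in\Z$. Hence it preserves the truth of formulas, and it maps good words to good
words. Conversely, if tuples $(s_1,\dots,s_k)$ and $(s'_1,\dots,s'_k)$ satisfy the same difference
constraints, then some automorphism maps the first to the second. Indeed, the map
$s_i+n\mapsto s'_i+n$, for $n\in\Z$, is well defined and increasing, and we extend it piecewise
linearly.

Fix a finite set $\Lambda$ of labels and a bounded interval $J$ with integer endpoints. A
\emph{diagram} is a finite set $d\subseteq\Lambda\times J$. Its \emph{column} at $f\in[0,1)$ is
\[
d_f=\{(\lambda,n)\in\Lambda\times\Z\mid(\lambda,n+f)\in d\}.
\]
The \emph{code} of $d$ is the word $d_0\,d_{f_1}\cdots d_{f_m}$, where $f_1<\dots<f_m$ are the nonzero
fractional parts of the times in $d$. Codes are words over a finite alphabet, and they form a regular
language. Two diagrams have the same code exactly when an automorphism fixing $0$ maps one to the
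other.

A set of diagrams is \emph{regular} if it consists of all diagrams whose codes belong to some regular
language. A finite word lying in $J$ is a diagram. So is a tuple of such words, if we use a separate
copy of $\Sigma$ for each component.

\begin{lemma}\label{lem:regular}
The following hold effectively.
\begin{enumerate}
\item Every first-order definable set of diagrams is regular. Here variables range over the elements
of a diagram, and atomic formulas test a label, or compare a time or a difference of two times with an
integer.
\item Regular sets are closed under Boolean operations. They are closed under images and preimages
by partial maps on labels, where elements with an undefined label are erased.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of a diagram is specified by a position of the code and one of finitely many pairs
$(\lambda,n)$. Each atomic formula is determined by these pairs, the order of the positions, and
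whether a position is the first one. So a first-order formula on diagrams translates to a first-order
formula on codes, and these define regular languages.

A partial map on labels acts on a code letter by letter, after which empty letters other than the
first are deleted. This is a rational function, so images and preimages of regular languages are
regular.
\end{proof}

The semantics of a formula of MTL is first-order in this sense. Erasing labels expresses existential
quantification over a finite word lying in $J$. We use both facts without further comment.

\section{One invariant: bounded anticipation}\label{sec:anticipation}

From now on we fix an invariant $\Phi=\Box\varphi$ and an integer $h\geq\max(1,h(\varphi))$. Whether a
word is good depends on its infinite extensions. In this section we show that it is enough to look a
computable amount of time ahead.

\begin{proposition}\label{prop:anticipation}
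One can compute $H\in\N$ with the following property. Let $u$ be a nonempty finite word with last
timestamp $T$. If $u$ has a finite or infinite extension in which $\varphi$ holds at all positions
with timestamp at most $T+H$, then $u$ is good.
\end{proposition}

\paragraph{The idea of the proof.}
Deleting events from a word can make $\varphi$ true or false, so words themselves are not suitably
ordered. We therefore replace the past by a finite set of demands on the future. Deleting demands can
only help. The sets of demands that can be met for $n$ time units then form a decreasing chain of
regular sets, and Higman's lemma makes this chain stabilise.

\paragraph{Obligations.}
A \emph{future} is a finite or infinite word, possibly empty, that lies in $(0,\infty)$. Let
$\theta=\alpha\U{I}\beta$ be a subformula of $\varphi$, and let $s\leq0$. We write
$y\Vdash(\theta,s)$ if the future $y$ has a position, with timestamp $t$, such that $t-s\in I$, the
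formula $\beta$ holds there, and $\alpha$ holds at all earlier positions of $y$. This is always false
when $s<-h$, and it depends only on the events of $y$ up to time $h$.

An \emph{obligation} is a finite set $O$ of triples $(\theta,b,s)$, where $\theta$ is an until
subformula of $\varphi$, $b$ is a truth value, and $s\in[-h,0]$. We regard it as a diagram with labels
$(\theta,b)$. A future $y$ \emph{fulfils} $O$ if, for every $(\theta,b,s)\in O$, the statement
$y\Vdash(\theta,s)$ has truth value $b$. For a finite set $S\subseteq(-\infty,0]$, let $\rec(S,y)$ be
the largest obligation with times in $S$ that $y$ fulfils. Thus a future $y'$ fulfils $\rec(S,y)$
exactly when $y$ and $y'$ agree on all statements $(\theta,s)$ with $s\in S$.

\begin{lemma}\label{lem:cut}
Let $x$ be a finite word with timestamps in $S$, and let $y'$ fulfil $\rec(S,y)$. At each position of
$x$, every subformula of $\varphi$ has the same truth value in $xy$ and in $xy'$.
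\end{lemma}

\begin{proof}
By induction on the subformula; only the case $\theta=\alpha\U{I}\beta$ needs an argument. Consider a
position of $x$ with timestamp $s$. The formula $\theta$ holds there in $xy$ exactly when it has a
witness inside $x$, or else $\alpha$ holds at all later positions of $x$ and $y\Vdash(\theta,s)$. By
induction and by the choice of $y'$, these conditions are the same for $xy'$.
\end{proof}

For $n\in\N$, let $D_n$ be the set of obligations fulfilled by some future that satisfies $\varphi$
at all positions with timestamp at most $n$. Clearly $D_0\supseteq D_1\supseteq\cdots$.

\begin{lemma}\label{lem:stable}
One can compute $H$ such that $D_H=D_{H+1}$.
\end{lemma}

\begin{proof}
By locality, the future in the definition of $D_n$ can be truncated to a finite word lying in
$(0,n+h]$. So $D_n$ is effectively regular, by Lemma~\ref{lem:regular}.

The set $D_n$ is closed under taking subsets. Hence its language of codes is closed under deleting
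letters other than the first. By Higman's lemma~\cite{Hig52}, a decreasing sequence of languages that
are closed under deleting letters is eventually constant. Applying this separately for each first
letter, we see that the sequence $(D_n)$ is eventually constant. We compute $D_0,D_1,\dots$ until two
consecutive sets are equal.
\end{proof}

\paragraph{Advancing by one time unit.}
Let $O,O'$ be obligations, and let $x$ be a finite word, possibly empty, lying in $(0,1]$. We write
$O\xrightarrow{x}O'$ if, for every future $y$ that fulfils $O'$, the future $x(y+1)$ fulfils $O$ and
satisfies $\varphi$ at all positions of $x$.

\begin{lemma}\label{lem:step}
If $O\in D_{n+1}$, then $O\xrightarrow{x}O'$ for some $x$ and some $O'\in D_n$.
\end{lemma}

\begin{proof}
Take a future witnessing $O\in D_{n+1}$, and write it as $x(y+1)$, with $x$ lying in $(0,1]$ and $y$ a
future. Let $S$ consist of the numbers $s-1$, where $s$ is a timestamp of $x$ or a time in $O$. Put
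$O'=\rec(S,y)$. The future $y$ witnesses $O'\in D_n$.

Let $y'$ fulfil $O'$. By Lemma~\ref{lem:cut} applied to $x-1$, all subformulas have the same truth
values at the positions of $x$ in $x(y+1)$ and in $x(y'+1)$. In particular, $\varphi$ holds at these
positions in $x(y'+1)$. Now let $(\theta,b,s)\in O$ with $\theta=\alpha\U{I}\beta$. We have
$x(y+1)\Vdash(\theta,s)$ exactly when there is a witness inside $x$, or else $\alpha$ holds throughout
$x$ and $y\Vdash(\theta,s-1)$. Both conditions are unchanged when $y$ is replaced by $y'$. So
$x(y'+1)$ fulfils $O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anticipation}]
Take $H$ from Lemma~\ref{lem:stable}, and translate $u$ so that $T=0$. Let $uy$ be the given
extension, and let $O_0=\rec(S,y)$, where $S$ is the set of timestamps of $u$. Then $O_0\in D_H$. As
$D_H=D_{H+1}$, Lemma~\ref{lem:step} yields an infinite sequence
\[
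O_0\xrightarrow{x_0}O_1\xrightarrow{x_1}O_2\xrightarrow{x_2}\cdots
\]
of obligations in $D_H$. Let $z=x_0(x_1+1)(x_2+2)\cdots$. This is a future, since it has finitely many
events in each unit interval.

For $m\geq1$, choose a future $y_m$ that fulfils $O_m$, and put
\[
z_m=x_0(x_1+1)\cdots(x_{m-1}+m-1)(y_m+m).
\]
Applying the definition of $\xrightarrow{x}$ a total of $m$ times, we see that $z_m$ fulfils $O_0$
and satisfies $\varphi$ at all positions with timestamp at most $m$. The words $z$ and $z_m$ agree up
to time $m$, and $m$ is arbitrary. By locality, $z$ fulfils $O_0$ and satisfies $\varphi$ everywhere.
By Lemma~\ref{lem:cut}, $\varphi$ also holds in $uz$ at all positions of $u$.

If $uz$ is infinite, we are done. Otherwise, repeat $uz$ forever, with gaps longer than $h$ between the
copies. By locality this is an infinite model, and it extends $u$.
\end{proof}

\begin{corollary}\label{cor:good}
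For every bounded interval $J$ with integer endpoints, the set of nonempty good words lying in $J$ is
effectively regular.
\end{corollary}

\begin{proof}
Let $b=\sup J$. By Proposition~\ref{prop:anticipation} and locality, a nonempty word lying in $J$ is
good exactly when it has a finite extension, ending by time $b+H+h$, in which $\varphi$ holds at all
positions with timestamp at most $b+H$. Apply Lemma~\ref{lem:regular}.
\end{proof}

\section{One invariant: the dichotomy}\label{sec:dichotomy}

In this section we prove Theorem~\ref{thm:main}. We define a number $k\in\N\cup\{\infty\}$, the
\emph{width} of $\Phi$, which counts the timestamps that must be remembered. We then show that
finiteness of the width is decidable, that infinite width forces linear space, and that finite width
yields a monitor.

\paragraph{Residuals.}
The \emph{residual} $\Res(u)$ of a nonempty finite word $u$ is the set of finite words $v$ such that
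$uv$ is good. It is empty exactly when $u$ is bad. For every automorphism $g$ we have
$\Res(gu)=g\Res(u)$.

A \emph{window} is a finite word that lies in $[-h,0]$ and has an event at time $0$. A finite word is
\emph{short} if it lies in $(0,2h+1]$.

\begin{lemma}\label{lem:window}
\leavevmode
\begin{enumerate}
\item Let $u$ be a good word ending at time $0$, and let $p$ be its part in $[-h,0]$. Then
$\Res(u)=\Res(p)$.
\item If windows $p$ and $p'$ have different residuals, then some short word belongs to exactly one
of these residuals.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, consider a position of $u$ before time $-h$. The truth of $\varphi$ there is
determined by $u$, and $\varphi$ holds there since $u$ is good. The truth of $\varphi$ at the other
positions does not depend on events before time $-h$.

For the second item, suppose that $pv$ is good and $p'v$ is bad. Let $pz$ be an infinite model, with
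$v$ a prefix of $z$. The formula $\varphi$ holds at all positions of $z$, but $p'z$ is not a model. So
$\varphi$ fails in $p'z$ at a position of $p'$. This failure depends only on the events up to time
$h$.

Let $t$ be the first timestamp of $z$ greater than $h$. If $t>2h+1$, translate the suffix of $z$ that
starts at $t$, so that it starts at $2h+1$. The gap before this suffix remains longer than $h$, so no
truth value changes. Now let $v'$ be the prefix of $z$ that ends with its first event after time $h$.
Then $v'$ is short and $pv'$ is good. Every extension of $p'v'$ agrees with $p'z$ up to time $h$, so
$p'v'$ is bad.
\end{proof}

By the first item, on $N$-words it suffices to remember whether the input is bad and, if it is not,
the events of the last $h$ time units. This takes at most $(|\Sigma|+1)^{hN+1}+2$ states, so
\begin{equation}\label{eq:linear}
\spc_\Phi(N)=O(N).
\end{equation}

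Let $\mathrm{Dist}$ be the set of triples $(p,p',v)$ such that $p$ and $p'$ are windows, $v$ is short,
and exactly one of $pv$ and $p'v$ is good. By Corollary~\ref{cor:good} and Lemma~\ref{lem:regular},
$\mathrm{Dist}$ is effectively regular. By Lemma~\ref{lem:window}, so is the set of pairs of windows
with different residuals.

\paragraph{Supports.}
Let $u$ be a nonempty finite word with last timestamp $T$. A \emph{support} of $u$ is a finite set
$F\subseteq[0,1)$ that contains the fractional part of $T$, and such that every automorphism fixing
$F$ pointwise maps $\Res(u)$ onto itself. The fractional parts of all timestamps of $u$ form a
support. The next lemma is an instance of the least support theorem for ordered sets~\cite{BKL14}; we
include a proof.

\begin{lemma}\label{lem:least}
Every nonempty finite word $u$ has a least support, denoted $\supp(u)$.
\end{lemma}

\begin{proof}
After a translation we may assume that $T=0$. Let $R=\Res(u)$. It suffices to show that if $F$ and
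$F'$ are supports and $f\in F\setminus F'$, then $F\setminus\{f\}$ is a support. A support that is
minimal under inclusion is then contained in all others.

Note that $f\neq0$. Let $l<f<r$ be the neighbours of $f$ in $F\cup\{1\}$, and let $G$ be the group of
automorphisms that fix $F\setminus\{f\}$ pointwise. For $x\in(l,r)$, put $R_x=gR$, where $g\in G$ maps
$f$ to $x$. This does not depend on the choice of $g$, because $F$ is a support. We have $R_f=R$, and
$gR_x=R_{g(x)}$ for all $g\in G$.

Choose $f^*\in(f,r)$ such that $[f,f^*]$ is disjoint from $F'$. Some $g\in G$ fixes $F'$ pointwise and
maps $f$ to $f^*$. As $F'$ is a support, $R_{f^*}=R_f$. Every pair $x<x'$ in $(l,r)$ is the image of
the pair $f<f^*$ under an element of $G$. Hence $R_x=R_{x'}$. So $gR=R$ for all $g\in G$.
\end{proof}

The set $\supp(u)$ depends only on $\Res(u)$ and $T$. The set $\supp(gu)$ consists of the fractional
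parts of $g(f)$ for $f\in\supp(u)$.

\begin{definition}
The \emph{width} of $\Phi$ is the supremum of $|\supp(u)|$ over all nonempty finite words $u$.
\end{definition}

A bad word has a least support of size $1$. So by Lemma~\ref{lem:window} it is enough to take this
supremum over windows.

\paragraph{Deciding finiteness of the width.}
The point is that membership of a column in the least support is a regular property.

\begin{proposition}\label{prop:decide}
It is decidable whether the width of $\Phi$ is finite. If it is infinite, there is a constant $d$ such
that for every $n\geq1$ some window has a code of length at most $dn$, and has at least $n$ nonzero
elements in its least support.
\end{proposition}

\begin{proof}
Let $F_0$ be the set of fractional parts of a window $p$, and let $f\in F_0$ be nonzero. We have
$f\in\supp(p)$ exactly when $F_0\setminus\{f\}$ is not a support. This means that
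$\Res(gp)\neq\Res(p)$ for some automorphism $g$ that fixes $F_0\setminus\{f\}$ pointwise. The windows
$gp$ of this form are those obtained from $p$ by moving the column at $f$ to a point $f'$ strictly
between the neighbours of $f$ in $F_0\cup\{1\}$.

Consider diagrams that consist of two windows $p,p'$ and two extra elements at times $f,f'\in(0,1)$.
The statement that $p'$ is obtained from $p$ by such a move is first-order. The statement
$\Res(p)\neq\Res(p')$ is regular. Intersect the two sets, and erase $p'$ and the element at $f'$. We
obtain effectively a regular language: the codes of windows $p$ in which one letter is marked, this
letter being a column at a nonzero element of $\supp(p)$.

Let $L$ be the language of codes of windows in which any number of such letters are marked. It is
effectively regular too, since monadic second-order logic can express that each marked position has
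the preceding property. The width is infinite exactly when words of $L$ carry unboundedly many marks.
Take a finite automaton for $L$ in which every state lies on an accepting path. The number of marks is
unbounded exactly when some cycle of this automaton contains a marked letter, and this is decidable.
Going $n$ times around such a cycle gives the second claim.
\end{proof}

\paragraph{Infinite width.}
We place the columns of a window on a grid in exponentially many distinguishable ways.

\begin{proposition}\label{prop:lower}
If the width of $\Phi$ is infinite, then $\spc_\Phi(N)=\Omega(N)$.
\end{proposition}

\begin{proof}
Let $d$ be as in Proposition~\ref{prop:decide}. Let $K$ be the number of states of a deterministic
finite automaton for the codes of $\mathrm{Dist}$. Let $N\geq2Kd$ and $n=\lfloor N/(2Kd)\rfloor$. Take
a window whose code has letters numbered $0,\dots,\ell-1$, with $\ell\leq dn$, and a set
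$P\subseteq\{1,\dots,\ell-1\}$ of $n$ letters that are columns at elements of its least support.

For each vector $r\in\{0,1\}^{\{0,\dots,\ell-1\}}$ that is zero outside $P$, let $p_r$ be the window
with the same code whose $j$th column is at $(2j+r_j)K/N$. These numbers are increasing in $j$, and
they are at most $1-K/N$ because $2\ell K\leq N$. If $r_j\neq r'_j$, then $(2j+r_j)K/N$ belongs to
$\supp(p_r)$ but is not a fractional part of $p_{r'}$. Hence $\Res(p_r)\neq\Res(p_{r'})$.

We show that these residuals are distinguished on the grid. By Lemma~\ref{lem:window}, some triple
$(p_r,p_{r'},v)$ belongs to $\mathrm{Dist}$. In its code, consider a maximal factor of letters that
contain only elements of $v$. By removing cycles of the automaton, we can make every such factor
shorter than $K$ while keeping the code accepted. The fractional parts of $p_r$ and $p_{r'}$, together
with $1$, are at least $K/N$ apart when distinct. So there are at least $K-1$ multiples of $1/N$
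strictly between any two consecutive ones. The shortened code is therefore the code of a triple
$(p_r,p_{r'},v')$ in which all timestamps of $v'$ are multiples of $1/N$. This triple belongs to
$\mathrm{Dist}$.

The $2^n$ words $p_r+h$ are thus $N$-words with the same last timestamp, and they are pairwise
distinguished by continuations on the grid. Hence $\spc_\Phi(N)\geq n$.
\end{proof}

\paragraph{Finite width.}
Assume now that the width is a finite number $k$. A window may still contain arbitrarily many events.
We first show that those outside the support contribute only finitely much information.

\begin{lemma}\label{lem:finite}
Let $F\subseteq[0,1)$ be a finite set containing $0$. The windows that have $F$ as a support have only
finitely many different residuals.
\end{lemma}

\begin{proof}
Write $F=\{f_0<\dots<f_{j-1}\}$ and put $f_j=1$. Let $\equiv$ be the syntactic congruence of the
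language of codes of nonempty good words lying in $[-h,2h+1]$. It has finite index, by
Corollary~\ref{cor:good}. For a window $p$, let $\gamma_i(p)$ be the sequence of its nonempty columns
at points of $(f_i,f_{i+1})$. The \emph{profile} of $p$ consists of the columns $p_{f_i}$ and the
$\equiv$-classes of the words $\gamma_i(p)$, for $i<j$. There are finitely many profiles. We show that
windows $p$ and $p'$ with support $F$ and the same profile have the same residual.

Let $v$ be short. Choose $\varepsilon>0$ such that each interval $(f_i,f_i+\varepsilon]$ is contained
in $(f_i,f_{i+1})$ and contains no fractional part of $v$. Choose an automorphism $g$ that fixes $F$
pointwise and moves all fractional parts of $p$ from $(f_i,f_{i+1})$ into $(f_i,f_i+\varepsilon)$, for
every $i$. Choose $g'$ in the same way for $p'$. As $F$ is a support, $\Res(gp)=\Res(p)$ and
$\Res(g'p')=\Res(p')$.

The code of $(g'p')v$ is obtained from the code of $(gp)v$ by replacing each factor $\gamma_i(p)$ with
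the congruent factor $\gamma_i(p')$. So both words are good, or both are bad. Thus $\Res(p)$ and
$\Res(p')$ contain the same short words, and they are equal by Lemma~\ref{lem:window}.
\end{proof}

Let $u$ be a nonempty finite word with last timestamp $T$. For each $f\in\supp(u)$, call the latest
timestamp of $u$ with fractional part $f$ an \emph{anchor} of $u$. Let $A(u)$ be the set of anchors.
Then $|A(u)|\leq k$ and
\[
T\in A(u)\subseteq[T-h,T].
\]
For good $u$ the inclusion follows from Lemma~\ref{lem:window}, and for bad $u$ we have $A(u)=\{T\}$.
The \emph{state} of $u$ is $\sigma(u)=(\Res(u),A(u))$. It satisfies $\sigma(gu)=g\sigma(u)$. Two states
are in the same \emph{orbit} if an automorphism maps one to the other.

\begin{lemma}\label{lem:states}
\leavevmode
\begin{enumerate}
\item An automorphism that fixes $A(u)$ pointwise fixes $\sigma(u)$.
\item For every $a\in\Sigma$ and $t>T$ we have $A(u(a,t))\subseteq A(u)\cup\{t\}$. If
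$g\sigma(u)=\sigma(u')$, then $g\sigma(u(a,t))=\sigma(u'(a,g(t)))$.
\item There are finitely many orbits of states.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism that fixes $A(u)$ pointwise fixes $\supp(u)$ pointwise. This gives the first item.

For the second item, note that $\Res(u(a,t))=\{v\mid(a,t)v\in\Res(u)\}$. So $\supp(u)$ together with
the fractional part of $t$ is a support of $u(a,t)$. The anchors of $u(a,t)$ are therefore $t$ and
those anchors of $u$ whose fractional part lies in $\supp(u(a,t))$ and differs from that of $t$. In
particular, $\sigma(u(a,t))$ is determined by $\sigma(u)$, $a$ and $t$. Apply this observation to $gu$
and $u'$, which have the same state.

For the third item, the states of bad words form at most one orbit. By Lemma~\ref{lem:window}, the
state of a good word is a translate of the state of a window. Applying an automorphism that fixes $0$,
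we may assume that the least support of this window is $\{0,1/j,\dots,(j-1)/j\}$ for some $j\leq k$.
This leaves finitely many possible sets of anchors in $[-h,0]$, and finitely many residuals by
Lemma~\ref{lem:finite}.
\end{proof}

\begin{proposition}\label{prop:monitor}
If the width of $\Phi$ is a finite number $k$, then $\Phi$ has a monitor with $k$ clocks, and a monitor
can be constructed effectively.
\end{proposition}

\begin{proof}
After reading a nonempty word $u$, the monitor keeps in its location the orbit of $\sigma(u)$ and an
injective assignment of clocks to the anchors of $u$. Anchors are identified by their rank in
increasing order. The clock assigned to an anchor was last reset at that anchor. By
Lemma~\ref{lem:states} there are finitely many locations. A location is accepting if the residuals in
its orbit are empty.

The words $(a,t)$ with a given letter $a$ are translates of each other. This defines the transitions
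from a separate initial location. On reading a later event $(a,t)$, the guard specifies for each
assigned clock whether its value is a given integer in $[0,2h]$, lies in a given open interval between
consecutive such integers, or exceeds $2h$. We claim that the orbit of $\sigma(u)$, the letter and the
guard determine both the orbit of $\sigma(u(a,t))$ and the ranks of the anchors of $u$ that remain
anchors.

Let $g\sigma(u)=\sigma(u')$, and let $T$ and $T'=g(T)$ be the last timestamps of $u$ and $u'$. Suppose
that $t$ and $t'$ satisfy the same guard after $u$ and $u'$, respectively. Since $T$ is an anchor, the
guard tells whether $t-T\leq h$.
\begin{itemize}
\item Suppose that $t-T\leq h$. Then $t-s\leq2h$ for all $s\in A(u)$. So the tuples $(A(u),t)$ and
$(A(u'),t')$, listed in increasing order, satisfy the same difference constraints. Let $g'$ be an
automorphism that maps the first to the second. Then $g^{-1}g'$ fixes $A(u)$ pointwise, so
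$g'\sigma(u)=\sigma(u')$. By Lemma~\ref{lem:states}, $g'\sigma(u(a,t))=\sigma(u'(a,t'))$. This proves
both parts of the claim.
\item Suppose that $t-T>h$. Then the new event is the only anchor of $u(a,t)$, and likewise for
$u'(a,t')$. By Lemma~\ref{lem:states}, $\sigma(u(a,t))$ is in the orbit of $\sigma(u'(a,g(t)))$. Both
$g(t)$ and $t'$ exceed $T'+h$. For any $t''>T'+h$, locality shows that $\Res(u'(a,t''))$ equals
$\Res((a,t''))$ if the finite word $u'$ satisfies $\varphi$ at all its positions, and is empty
otherwise. So the states $\sigma(u'(a,t''))$ are translates of each other, and the claim follows.
\end{itemize}
The transition moves to the new orbit and keeps the clocks of the surviving anchors. There are at most
$k-1$ of these, so a free clock can be reset and assigned to $t$. By induction on the input, the
location and the clocks have the stated meaning. The automaton thus accepts exactly the nonempty bad
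words.

For effectiveness, represent each orbit by a word with rational timestamps. For such words, goodness
is decidable by Corollary~\ref{cor:good}. Equality of residuals is decidable using $\mathrm{Dist}$, and
least supports are computable by the proof of Proposition~\ref{prop:decide}. To test whether two
states are in the same orbit, check that their anchors satisfy the same difference constraints. If
they do, map one tuple of anchors to the other by a piecewise linear automorphism, and compare the
residuals. The choice of automorphism is irrelevant, by the first item of Lemma~\ref{lem:states}.

Starting from the one-letter words, we extend each representative by every letter, with one rational
delay for each guard that can be met. We stop when no new orbit appears. This happens after finitely
many steps, and gives all orbits and transitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
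By Proposition~\ref{prop:decide} we can decide whether the width of $\Phi$ is finite. If it is,
Proposition~\ref{prop:monitor} constructs a monitor, and~\eqref{eq:log} gives
$\spc_\Phi(N)=O(\log N)$. If it is not, Proposition~\ref{prop:lower} and~\eqref{eq:linear} give
$\spc_\Phi(N)=\Theta(N)$. In that case there is no monitor, by~\eqref{eq:log}.
\end{proof}

\section{Conclusion}\label{sec:conc}

Bounded-memory monitorability is decidable for an MTL invariant, and hence for a conjunction of
invariants, but undecidable for a disjunction of two. The difference lies in Lemma~\ref{lem:window}.
For one invariant, any two pasts that can be told apart can be told apart within a bounded time. For
$\Box\neg\#\vee\Box\varphi$, a timestamp matters only if the word can be continued correctly all the
way to $\#$, which may take arbitrarily long.

Several questions remain. Our algorithm relies on Higman's lemma, and we have not determined the
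complexity of the problem. We do not know whether existence of a monitor with a given number of clocks
is decidable for Safety MTL. Nor do we know whether one can decide if a single invariant is equivalent,
over infinite words, to an NTA or to an MITL formula. Finally, we have worked with the pointwise
semantics and strictly increasing timestamps. Simultaneous events and the continuous semantics are not
covered by our proofs.

\end{document}
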